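\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\fr{\mathfrak}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\DD{\mathbb D}
\newcommand\spn[1]{\langle #1\rangle}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Inn{Inn}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\red{red}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\End{End}

\begin{document}

\title{Faces and Boundary Strata of Arbitrary Invariant Cones and Complex Ol'shanski\u\i{} Semigroups}
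\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ be any pointed generating invariant cone in any finite-dimensional real Lie algebra, and let $\omega$ be its intersection with a compactly embedded Cartan subalgebra. We classify the faces of $\Omega$. Their conjugacy classes correspond to the Weyl group orbits of pairs formed by a face of $\omega$ and a set of orthogonal long non-compact positive roots vanishing on it. We compute the span of each face and the inclusions between the classes, and decide which faces are exposed.

The resulting strata are equivariant fibre bundles over compact homogeneous spaces, and in the reductive case we find their closures. Finally, the holomorphic arc components of the Ol'shanski\u\i{} semigroup of $\Omega$ are shown to be the translates of the open semigroups of the faces.
\end{abstract}

\setcounter{section}{-1}
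\section{Introduction}

By the work of Kor\'anyi and Wolf \cite{KW,WK}, the closure of a bounded symmetric domain is a disjoint union of boundary components. These are at once its open convex faces and its holomorphic arc components. The components in one conjugacy class sweep out a fibre bundle over a compact homogeneous space.

It is natural to ask for such a theory for the complex semigroups $H\exp i\Omega$ of Ol'shanski\u\i{} \cite{Ol}, where $\Omega$ is an invariant cone in the Lie algebra $\fr g$ of $H$. The cones themselves are classified by their intersections $\omega$ with a compactly embedded Cartan subalgebra \cite{Vi,Pa,HHL,Ne}. That classification works with interior points, which are elliptic, and does not describe the boundary.

The closest earlier work is that of Alldridge \cite{Al}. He classified the faces of the \emph{minimal} cone of a \emph{Hermitian simple} Lie algebra, showed that they are exposed, and decomposed the minimal semigroup accordingly. For the maximal cone his results are partial, and the cones in between are not treated. For compact groups, faces of invariant convex sets were reduced to a Cartan subspace by Biliotti, Ghigi and Heinzner \cite{BGH1,BGH2}; see also Lewis \cite{Le}. As to single boundary points, the nilpotent orbits in invariant cones are known from \cite{Vi,HNO}, and Neeb and Oeh \cite{NO} showed that every element of a pointed generating invariant cone is conjugate into a fixed reductive subalgebra.

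\medskip\noindent
We treat every pointed generating invariant cone $\Omega$ in every finite-dimensional real Lie algebra. The algebra need not be reductive, and $\omega$ need not be polyhedral. Let $f$ be a face of $\omega$, and let $\Theta$ be a set of orthogonal long non-compact positive roots of a Levi factor which vanish on $f$. Together with a nilpotent element attached to $\Theta$, $f$ generates a face $F_{f,\Theta}$ of $\Omega$. We prove that this gives a bijection from the Weyl group orbits of pairs $(f,\Theta)$ onto the conjugacy classes of faces, and we determine the inclusion order (Theorem~\ref{th:class}).

We also find the smallest exposed face containing a given one (Theorem~\ref{th:exposed}). Unlike in the compact case, $\Omega$ may have non-exposed faces although $\omega$ is polyhedral. For the maximal cone of a Hermitian simple algebra, the faces can be read off from the Dynkin diagram, and they are all exposed only for $\fr{sp}(2r,\R)$ (Corollary~\ref{cor:max}). Some statements of \cite{Al} have to be amended as a result; see Remark~\ref{rem:compare}.

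Each conjugacy class of open faces sweeps out a submanifold, which fibres with convex fibres over a compact homogeneous space (Theorem~\ref{th:strata}). For reductive $\fr g$, the closure of such a stratum is an explicit union of strata (Theorem~\ref{th:closure}); for other $\fr g$ it need not be a union of strata at all. Lastly, the faces give exactly the holomorphic arc components of the semigroup (Theorem~\ref{th:arcs}). Thus the stratification is determined by the complex geometry alone, as it is for a symmetric domain.

\medskip\noindent
The paper is arranged as follows. Section 1 states the known results that we use. In section 2 we study the faces generated by faces of $\omega$ and the gradings defined by nilpotent elements. Our main tool there is a form of the Neeb--Oeh reduction which respects the inclusion of faces. Section 3 contains the classification. Section 4 deals with the strata and the semigroups. Its last argument replaces $\fr g$ by the span of a face, so it needs non-reductive algebras even when $\fr g$ is simple.

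\section{Invariant cones and Hermitian Lie algebras}

\subsection{Invariant cones and their faces}

Let $\fr g$ be a finite-dimensional real Lie algebra with centre $\fr z$. For a subalgebra $\fr a$, let $\Inn\fr a$ be the group of automorphisms of $\fr g$ generated by $e^{\ad\fr a}$. Put $G=\Inn\fr g$. Throughout, $\Omega\subset\fr g$ is a $G$-invariant closed convex cone which is \emph{regular}, that is, pointed and generating.

Regularity is only a normalisation. The span and the edge of any invariant closed convex cone are ideals, and its faces are those of a regular invariant cone in the quotient of the first by the second. An invariant closed convex set $C$ is covered by passing to the closed cone over $C\times\{1\}$ in $\fr g\oplus\R$.

\paragraph{Faces}
For $y,y'\in\Omega$, write $y'\preceq y$ if $ty-y'\in\Omega$ for some $t>0$. The faces of $\Omega$ are the sets $F(y)=\{y'\in\Omega\mid y'\preceq y\}$. We have $F=F(y)$ if and only if $y$ lies in the relative interior $F^\circ$. The span of $F$ is denoted by $\spn F$ or $\fr g_F$, and $F=\Omega\cap\spn F$. A face is \emph{exposed} if it equals $\Omega\cap\ker\nu$ for some $\nu$ in the dual cone $\Omega^*\subset\fr g^*$; we allow $\nu=0$.

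An element of $G$ which fixes $y$ preserves $F(y)$. Hence $[F^\circ,\fr g_F]\subset\fr g_F$. So, as observed in \cite{Al}, $\fr g_F$ is a subalgebra, and $F$ is a regular invariant cone in it.

\paragraph{Structure theory}
The following facts are from \cite[Chapter III]{HHL} and \cite[Theorems VII.2.26, VII.3.8]{Ne}; see also the summary in \cite[\S2]{NO}.

There is a compactly embedded Cartan subalgebra $\fr t$, and every element of $\Omega^\circ$ is conjugate into $\fr t$. In particular, $\ad y$ has imaginary spectrum for all $y\in\Omega$. Let $T$ be the closure of $\Inn\fr t$, and let $p:\fr g\to\fr t$ be the projection given by averaging over $T$. Then $\omega=\Omega\cap\fr t=p(\Omega)$ is a regular cone in $\fr t$. There is a decomposition
\[
\fr g=\fr l\oplus V\ ,\qquad \fr z\subset\fr t\subset\fr l\ ,\quad[\fr l,V]\subset V\ ,\quad[V,V]\subset\fr z\ ,
\]
where $\fr l$ is a reductive subalgebra, and $\mu([\cdot,\cdot])$ is non-degenerate on $V$ for some linear form $\mu$. The non-compact simple ideals $\fr s_1,\dots,\fr s_d$ of $\fr l$ are Hermitian.

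Let $\fr l=\fr k\oplus\fr p$ be the Cartan decomposition with $\fr t\subset\fr k$, and $\vartheta$ its involution. Put $L=\Inn[\fr l,\fr l]$, and let $K\subset L$ be the corresponding maximal compact subgroup. We regard weights as real forms on $\fr t$, so that $[x,u]=i\alpha(x)u$ for $u$ of weight $\alpha$. A \emph{root} is always a root of $\fr l$, with root space $\fr l_\C^\alpha$ and coroot $\alpha^\vee\in\fr t$. Let $W_c$ be the Weyl group of the compact roots. There is a set $\Delta_n^+$ of positive non-compact roots, whose root spaces span an Abelian $\fr k$-module $\fr p^+$, such that
\begin{equation}\label{eq:minmax}
\alpha^\vee\in\omega\quad\text{and}\quad\alpha|_\omega\ge0\qquad\text{for all }\alpha\in\Delta_n^+\ .
\end{equation}

\subsection{Orthogonal roots and nilpotent elements}

For $\gamma\in\Delta_n^+$, let $\fr s_\gamma\subset\fr l$ be the associated copy of $\fr{sl}(2,\R)$. Choose an isomorphism under which $\gamma^\vee$ becomes $\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$. Let $h_\gamma$ and $n_\gamma$ correspond to $\bigl(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr)$ and $\bigl(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\bigr)$. Different choices are conjugate under $e^{\R\ad\gamma^\vee}$. We have $\gamma^\vee=n_\gamma+\vartheta n_\gamma$, and both summands lie in $\Omega$, being the limits of $e^{-2t}e^{\pm t\ad h_\gamma}\gamma^\vee$ as $t\to\infty$.

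A root is \emph{long} if it has maximal length in its irreducible component. An \emph{orthogonal set} is a set $\Theta\subset\Delta_n^+$ of pairwise orthogonal long roots, possibly empty. The $\fr s_\gamma$, $\gamma\in\Theta$, then commute. Put
\[
n_\Theta=\sum\nolimits_{\gamma\in\Theta}n_\gamma\ ,\qquad h_\Theta=\sum\nolimits_{\gamma\in\Theta}h_\gamma\ ,\qquad c_\Theta=\sum\nolimits_{\gamma\in\Theta}\gamma^\vee\ .
\]
Let $\rk\Theta\in\N^d$ count the roots of $\Theta$ in each $\fr s_j$. We order $\N^d$ componentwise.

For a Hermitian simple algebra $\fr s$ of real rank $r$, the following is known.
\begin{itemize}
\item[(H1)] Maximal orthogonal sets have $r$ elements, and orthogonal sets of equal size are $W_c$-conjugate \cite{RRS}. A short root $\alpha\in\Delta_n^+$ equals $\frac12(\gamma+\gamma')$ for an orthogonal set $\{\gamma,\gamma'\}$, and then $\alpha^\vee=\gamma^\vee+\gamma'^\vee$ \cite{Pa}.
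\item[(H2)] Let $\Theta$ be maximal. On the span of its coroots, a compact root restricts to $\frac12(\gamma-\gamma')$ or $\pm\frac12\gamma$, where $\gamma,\gamma'\in\Theta$ may coincide. A root $\alpha\in\Delta_n^+$ restricts either to $\frac12(\gamma+\gamma')$, in which case $\gamma+\gamma'-\alpha\in\Delta_n^+$, or to $\frac12\gamma$. The number of roots in $\Delta_n^+$ restricting to $\frac12\gamma$ does not depend on $\gamma$. It is zero exactly if $\fr s$ is of tube type \cite{Mo,KW}.
\item[(H3)] The eigenspaces $\fr s[j]$ of $\ad h_\Theta$ vanish for $|j|>2$. The space $\fr s[2]$ is a Euclidean Jordan algebra with unit $n_\Theta$ and Jordan frame $(n_\gamma)_{\gamma\in\Theta}$. The group $\Inn[\fr s[2],\fr s[-2]]$ acts on it as the connected automorphism group of the cone of squares. Thus every element of $\fr s[2]$ is conjugate under this group to some $\sum t_\gamma n_\gamma$ \cite{WK,Lo,FK}.
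\item[(H4)] The \emph{maximal cone} $\Omega^+_{\fr s}$ consists of the $y\in\fr s$ with $\alpha(p(gy))\ge0$ for all $g\in\Inn\fr s$ and $\alpha\in\Delta_n^+$. Its nilpotent elements form $r+1$ orbits. They are represented by the $n_\Theta$ and distinguished by $|\Theta|$ \cite{Vi}, \cite[Theorem III.9]{HNO}.
\end{itemize}

\section{Toral faces, gradings, and normal forms}

\subsection{Toral faces and centralisers}

For a face $f$ of $\omega$, put $F_f=\Omega\cap p^{-1}(f)$ and $\fr l_f=\spn{F_f\cap\fr l}$.

\begin{lemma}\label{lem:toral}
The set $F_f$ is the smallest face of $\Omega$ containing $f$. We have $F_f\cap\fr t=f$ and $F_f^\circ\cap\fr t=f^\circ$. Moreover, $\fr l_f$ is a subalgebra, with complexification
\[
\spn f_\C\oplus\bigoplus\nolimits_{\alpha^\vee\in\spn f}\fr l_\C^\alpha\ .
\]
\end{lemma}

\begin{proof}
Since $p(\Omega)=\omega$, the set $F_f$ is a face, and it meets $\fr t$ in $f$. For $y\in\Omega$, the barycentre $p(y)$ of $Ty$ lies in the relative interior of the convex hull of $Ty$. Hence $y\preceq p(y)$, and $F_f=F(x)$ for all $x\in f^\circ$. Applied to all faces of $\omega$, this also gives $F_f^\circ\cap\fr t=f^\circ$.

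As $\fr l$ meets $F_f^\circ$, we have $\fr l_f=\spn{F_f}\cap\fr l$. This is a $T$-invariant subalgebra meeting $\fr t$ in $\spn f$. So $\alpha^\vee\in\spn f$ for each root $\alpha$ occurring in it. Conversely, let $\alpha^\vee\in\spn f$. If $\alpha\in\Delta_n^+$, then $n_\alpha\preceq\alpha^\vee\in f$, so $\pm\alpha$ occur. If $\alpha$ is compact and $x\in f^\circ$, then $s_\alpha x\in\omega\cap\spn f=f$. The root spaces of $\pm\alpha$ centralise $x+s_\alpha x\in f^\circ$ and hence normalise $\fr l_{f,\C}$. Taking brackets with $\alpha^\vee$ shows that they lie in it.
\end{proof}

In particular, $\omega^\circ\subset\Omega^\circ$. Any subalgebra $\fr m$ with $\fr t\subset\fr m\subset\fr l$ is reductive, and $\Omega\cap\fr m$ is a regular invariant cone in it, with the same $\omega$. So all our results apply to $\fr m$ as well.

\begin{lemma}\label{lem:central}
Let $x\in f^\circ$ and $\fr m=\fr z_{\fr l}(x)$.
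\begin{itemize}
\item[\rm(i)] We have $\fr m=\fr m_c\oplus\fr s(f)$, a sum of ideals, where $f\subset\fr m_c\subset\fr k$ and $\fr s(f)=\bigoplus_j\fr s_j(f)$. Here $\fr s_j(f)\subset\fr s_j$ is zero or Hermitian simple, and depends only on $f$.
\item[\rm(ii)] A non-compact root of $\fr m$, or of $\fr t+\fr l_f$, is long in this algebra if and only if it is long in $\fr l$.
\item[\rm(iii)] Let $r(f)\in\N^d$ list the real ranks of the $\fr s_j(f)$. The ranks of the orthogonal sets vanishing on $f$ are the $k\le r(f)$. Two such sets of equal rank are conjugate under an element of $W_c$ fixing $f$ pointwise.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:minmax}, a non-compact root vanishes at $x$ if and only if it vanishes on $f$. The root spaces of these roots generate the complexification of the sum $\fr s(f)$ of the non-compact simple ideals of $\fr m$. So $\fr s(f)$ depends only on $f$ and commutes with it. Choose positive compact roots which are non-negative at $x$. With $\Delta_n^+$, they form a positive system having one non-compact simple root in each $\fr s_j$. The simple roots vanishing at $x$ form a base for $\fr m$. This proves (i).

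Let $\alpha=\frac12(\gamma+\gamma')$ be short, as in (H1). If $\alpha(x)=0$, then $\gamma(x)=\gamma'(x)=0$. If $\alpha^\vee\in f$, then $\gamma^\vee,\gamma'^\vee\in f$. In either case $\alpha$ stays short in the subalgebra, whence (ii). Now (iii) follows from (H1) for the $\fr s_j(f)$.
\end{proof}

\subsection{The grading defined by an orthogonal set}

Fix $\Theta$. Let $\fr g[j]$, $\fr l[j]$ and $V[j]$ be the eigenspaces of $\ad h_\Theta$, and write $y=\sum y_j$ accordingly. The element $\tau=e^{\pi\ad c_\Theta}\in T$ acts on $\fr g[j]$ by $(-1)^j$. Put $G_\Theta=\Inn[\fr l[2],\fr l[-2]]$. The scaling argument below is the one used in \cite{Al} for the minimal and maximal cones.

\begin{lemma}\label{lem:grading}
\begin{itemize}
\item[\rm(i)] We have $\fr g[j]=0$ for $|j|>2$, and $\fr g[\pm2]\subset\fr l$.
\item[\rm(ii)] Let $y\in\Omega$. Then $y_{\pm2}\in\Omega$. If $y_{-2}=0$, then $y_{-1}=0$ and $y_0\in\Omega$. The same holds with all degrees reversed, and for $\Omega^*$ in place of $\Omega$.
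\item[\rm(iii)] The set $\Omega\cap\fr g[0]$ is a face of $\Omega$, and it commutes with $\fr g[\pm2]$.
\item[\rm(iv)] The set $\Omega\cap\fr g[2]$ is the cone of squares of $\fr g[2]$. Each of its elements is $G_\Theta$-conjugate to $n_{\Theta'}$ for some $\Theta'\subset\Theta$. The invertible ones, which form its relative interior, are conjugate to $n_\Theta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $v\in V[j]$ with $j\ne-1$. Then $[v,[v,n_\Theta]]\in\fr z\cap\fr g[2j+2]=0$. So $\Omega$ contains $e^{\R\ad v}n_\Theta=n_\Theta+\R[v,n_\Theta]$, and $[v,n_\Theta]=0$. By $\fr{sl}_2$-theory, $V[j]=0$ for $|j|>1$. Now use (H3).

(ii) The highest and lowest non-zero components of $y$ are limits of positive multiples of $e^{t\ad h_\Theta}y$, so they lie in $\Omega$. They cannot have odd degree, because $\Omega$ is pointed and $\tau$-invariant. The cone $\Omega^*$ is also closed, pointed and invariant.

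(iii) By (ii), the conditions $y_2=0$ and $y_{-2}=0$ define faces, with intersection $\Omega\cap\fr g[0]$. For $y$ in this set and $u\in\fr g[\pm2]$, we have $y+\R[u,y]=e^{\R\ad u}y\subset\Omega$. Thus $[u,y]=0$.

(iv) The groups $e^{\R\ad h_\gamma}\subset G_\Theta$ rescale the coefficients of $\sum t_\gamma n_\gamma$ independently. So this element lies in $\Omega$ if and only if all $t_\gamma\ge0$. The claim follows from (H3).
\end{proof}

\subsection{Normal forms}

A \emph{normal form} is an element $x+n_\Theta$, where $x\in\omega$ and $\Theta$ is an orthogonal set vanishing at $x$. The next statement combines (H4) with the reductions of \cite[\S3]{NO}.

\begin{proposition}\label{prop:normal}
Every $y\in\Omega$ is $G$-conjugate to a normal form $x+n_\Theta$, and is $L$-conjugate to it if $y\in\fr l$. Two normal forms are conjugate if and only if the pairs $(x,\Theta)$ are $W_c$-conjugate.
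\end{proposition}

We first prove a lemma on completing the square. Its part (i) is the argument of \cite[Theorem 3.2]{NO}. Parts (ii) and (iii) make it applicable to faces.

\begin{lemma}\label{lem:square}
Let $\fr a=\fr b\oplus U$ be a subalgebra of $\fr g$ with $[\fr b,U]\subset U$ and $[U,U]\subset\fr b\cap\fr z(\fr a)$. Assume that $\sigma=\mu([\cdot,\cdot])$ is non-degenerate on $U$ for some linear form $\mu$.
\begin{itemize}
\item[\rm(i)] Each $y\in\Omega\cap\fr a$ has exactly one $e^{\ad U}$-conjugate $\red(y)$ in $\fr b$.
\item[\rm(ii)] If $y,y'\in\Omega\cap\fr a$ and $y'\preceq y$, then $\red(y')\preceq\red(y)$.
\item[\rm(iii)] If $y\in\Omega\cap\fr b$ and $F=F(y)$, then
\[
\spn{F\cap\fr a}=\spn{F\cap\fr b}\oplus\bigl\{[v,y]\bigm|v\in U,\ [v,[v,y]]\in F\bigr\}\ .
\]
\end{itemize}
\end{lemma}

\begin{proof}
On $\fr a$, the maps $e^{\ad v}$, $v\in U$, form an Abelian group. For $y=b+u\in\fr b\oplus U$,
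\begin{equation}\label{eq:square}
e^{t\ad v}y=b+(u+t[v,b])+t[v,u]+\tfrac12t^2[v,[v,b]]\ .
\end{equation}
Let $y\in\Omega$. Letting $t\to\infty$ gives $[v,[v,b]]\in\Omega$. If $[v,b]=0$, then $[v,u]=0$, since $\Omega$ contains no line. As $\ad b$ is skew for $\sigma$, it follows that $u=[v,b]$ for some $v\in U$. Then $e^{-\ad v}y=b-\frac12[v,[v,b]]\in\fr b$. If $b'$ and $e^{\ad v}b'$ both lie in $\fr b$, then $[v,b']=0$, so they are equal. This proves (i), and shows that
\begin{equation}\label{eq:schur}
b\in\red(y)+\Omega\subset\Omega\ .
\end{equation}

For (ii), conjugate $y$ and $y'$ simultaneously so that $y\in\fr b$. Write $ty=y'+y''$ with $y''\in\Omega$. Taking $\fr b$-components gives $ty=b'+b''$. By \eqref{eq:schur}, $\red(y')\preceq b'\preceq y$.

This also shows that the projection onto $\fr b$ preserves $F\cap\fr a$ in (iii). A vector $u\in U$ lies in $\spn{F\cap\fr a}$ if and only if $y\pm\varepsilon u\in\Omega$ for small $\varepsilon>0$. By the above, this means that $u=[v,y]$ with $y-\frac12\varepsilon^2[v,[v,y]]\in\Omega$ for small $\varepsilon$, that is, with $[v,[v,y]]\in F$.
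\end{proof}

We shall apply the lemma in two situations:
\begin{itemize}
\item[(I)] $\fr b=\fr l$ and $U=V$;
\item[(II)] $\fr b=\fr z_{\fr l[0]}(\fr g[2])\oplus\fr g[2]$ and $U=\fr l[1]$, for an orthogonal set $\Theta$.
\end{itemize}
In (II), take $\mu=B_{\fr l}(\vartheta n_\Theta,\cdot)$, where $B_{\fr l}$ is the Killing form of $\fr l$. Then $\sigma$ is non-degenerate, because $\ad\vartheta n_\Theta:\fr l[1]\to\fr l[-1]$ is bijective.

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
By (I), we may assume $y\in\fr l$. Let $y=y_s+y_n$ be the Jordan decomposition, with $y_n\in[\fr l,\fr l]$. The Jacobson--Morozov theorem in $\fr z_{\fr l}(y_s)$ shows that $y_s+ty_n\in\Omega$ for all $t>0$. Hence $y_s,y_n\in\Omega$. So $y_s$ is elliptic, and after conjugation by $L$ we have $y_s=x\in f^\circ$ for a face $f$ of $\omega$. Then $y_n\in\fr s(f)$. By \eqref{eq:minmax}, its components lie in the maximal cones of the $\fr s_j(f)$. By (H4) and Lemma~\ref{lem:central}(ii), it is conjugate to some $n_\Theta$ under $\Inn\fr s(f)$, which fixes $x$.

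Since $G=e^{\ad V}\Inn\fr l$, Lemma~\ref{lem:square}(i) shows that $G$-conjugate elements of $\Omega\cap\fr l$ are $L$-conjugate. So if two normal forms are conjugate, their semi-simple parts are $L$-conjugate, and hence $W_c$-conjugate. Their orthogonal sets have equal rank by (H4). By Lemma~\ref{lem:central}(iii), the pairs are $W_c$-conjugate. The converse holds because $W_c$ is realised in $K$, and $n_\gamma$ is unique up to $e^{\R\ad\gamma^\vee}$.
\end{proof}

\section{Classification of the faces of an invariant cone}

\subsection{Structure of the standard faces}

\begin{definition}
A \emph{face datum} is a pair $(f,\Theta)$, where $f$ is a face of $\omega$ and $\Theta$ is an orthogonal set vanishing on $f$. The \emph{standard face} $F_{f,\Theta}$ is the smallest face of $\Omega$ containing $f$ and $n_\Theta$. It equals $F(x+n_\Theta)$ for any $x\in f^\circ$.
\end{definition}

We use the grading defined by $\Theta$. Since $f\subset\fr g[0]$, Lemma~\ref{lem:grading}(iii) shows that $F_f\subset\fr g[0]$, and that $F_f$ commutes with $\fr g[\pm2]$.

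\begin{proposition}\label{prop:standard}
We have
\begin{equation}\label{eq:face}
F_{f,\Theta}=\{y\in\Omega\mid y_{-2}=0,\ y_0\in F_f\}\ .
\end{equation}
For $x\in f^\circ$ and $y=x+n_\Theta$, the span of this face is
\begin{equation}\label{eq:algebra}
\fr l_f\oplus[x,\fr l[1]]\oplus\fr g[2]\oplus\bigl\{[v,y]\bigm|v\in V,\ [v,[v,y]]\in f\bigr\}\ .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:grading}(ii), the right-hand side of \eqref{eq:face} is a face. It contains $f$ and $n_\Theta$. If $y$ belongs to it, then $y\preceq y+\tau y=2y_0+2y_2$. Here $y_0\in F_f$, and $y_2\preceq n_\Theta$ by Lemma~\ref{lem:grading}(iv). This proves \eqref{eq:face}.

Put $F=F_{f,\Theta}$ and $y=x+n_\Theta$. Lemma~\ref{lem:square}(iii) in situation (I) gives the last summand of \eqref{eq:algebra}, since $F\cap\fr z=f\cap\fr z$. In situation (II), we have $F\cap\fr l=F\cap\fr a$ and $F\cap\fr b=(F_f\cap\fr l)+(\Omega\cap\fr g[2])$. For all $v\in\fr l[1]$, we have $[v,y]=[v,x]$ and $[v,[v,y]]\in\Omega\cap\fr g[2]\subset F$. This gives the other summands.
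\end{proof}

\begin{proposition}\label{prop:elements}
Every $y\in F_{f,\Theta}$ is conjugate to a normal form $x'+n_{\Theta'}$ with
\[
x'\in f\ ,\qquad\Theta'\subset\Theta\cup\{\gamma\in\Delta_n^+\mid\gamma^\vee\in f\}\ .
\]
If $y\in F_{f,\Theta}^\circ$, we can take $x'\in f^\circ$ and $\Theta'=\Theta$.
\end{proposition}

\begin{proof}
Let $x\in f^\circ$. The reductions (I) and (II) both fix $x+n_\Theta$. By Lemma~\ref{lem:square}(ii), they preserve each of the relations $y\preceq x+n_\Theta$ and $x+n_\Theta\preceq y$. Applying one after the other, we may assume that
\[
y=y_0+y_2\ ,\qquad y_0\in F_f\cap\fr l\ ,\quad y_2\in\Omega\cap\fr g[2]\ .
\]
The group $\Inn\fr l_f$ preserves $F_f$ and fixes $\fr g[2]$ pointwise, while $G_\Theta$ fixes $F_f$ pointwise. So the two summands can be conjugated separately.

The derived algebra of $\fr t+\fr l_f$ lies in $\fr l_f$. By Proposition~\ref{prop:normal} for $\fr t+\fr l_f$ and Lemma~\ref{lem:central}(ii), $y_0$ is $\Inn\fr l_f$-conjugate to a normal form $x'+n_{\Theta_1}\in F_f$. By Lemma~\ref{lem:toral}, $x'\in f$ and $\gamma^\vee\in f$ for $\gamma\in\Theta_1$. By Lemma~\ref{lem:grading}(iv), $y_2$ is $G_\Theta$-conjugate to $n_{\Theta_2}$ with $\Theta_2\subset\Theta$. As $\Theta$ vanishes on $f$, the set $\Theta'=\Theta_1\cup\Theta_2$ is orthogonal and vanishes at $x'$.

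If $y\in F_{f,\Theta}^\circ$, then $n_\Theta\preceq y_2$ and $x\preceq y_0$ by Lemma~\ref{lem:grading}(ii). So we can take $\Theta_2=\Theta$. Also, $y_0$ is an interior point of the regular invariant cone $F_f\cap\fr l$ in $\fr l_f$. Thus $\ad y_0$ is semi-simple on $\fr l_f$, which forces $\Theta_1=\varnothing$. Finally, $x'\in F_f^\circ\cap\fr t=f^\circ$.
\end{proof}

\subsection{Exhaustion, conjugacy and inclusion}

\begin{theorem}\label{th:class}
Let $\Omega$ be a regular invariant cone in a finite-dimensional real Lie algebra.
\begin{itemize}
\item[\rm(i)] Every face of $\Omega$ is conjugate to a standard face.
\item[\rm(ii)] The faces $F_{f,\Theta}$ and $F_{f',\Theta'}$ are conjugate if and only if their data are $W_c$-conjugate, if and only if $f'\in W_cf$ and $\rk\Theta'=\rk\Theta$.
\item[\rm(iii)] A conjugate of $F_{f',\Theta'}$ lies in $F_{f,\Theta}$ if and only if, for some $w\in W_c$,
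\[
wf'\subset f\quad\text{and}\quad w\Theta'\subset\Theta\cup\{\gamma\in\Delta_n^+\mid\gamma^\vee\in f\}\ .
\]
\end{itemize}
Thus the conjugacy classes of faces of $\Omega$ correspond bijectively to the pairs $(W_cf,k)$, where $f$ is a face of $\omega$ and $k\in\N^d$, $k\le r(f)$.
\end{theorem}

\begin{proof}
For (i), bring a relative interior point into normal form, and note that a root in $\Delta_n^+$ which vanishes at a point of $f^\circ$ vanishes on $f$.

Let $x'\in f'^\circ$. If the faces in (ii) are conjugate, then $x'+n_{\Theta'}$ is conjugate into $F_{f,\Theta}^\circ$. By Proposition~\ref{prop:elements}, it is conjugate to $x+n_\Theta$ for some $x\in f^\circ$. By Proposition~\ref{prop:normal}, the data are $W_c$-conjugate. The same proposition gives the converse. The second equivalence and the final statement follow from Lemma~\ref{lem:central}(iii).

The condition in (iii) is necessary by the same two propositions, since $wx'\in f$ implies $wf'\subset f$. It is sufficient because $n_\gamma\preceq\gamma^\vee$ for all $\gamma\in\Delta_n^+$, and $n_\gamma\preceq n_\Theta$ for $\gamma\in\Theta$.
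\end{proof}

\subsection{Exposed faces}

For a face datum $(f,\Theta)$, let $\tilde f$ be the smallest exposed face of $\omega$ containing $f$ and $c_\Theta$. Put
\[
\hat f=\{x\in\tilde f\mid\gamma(x)=0\text{ for all }\gamma\in\Theta\}\ .
\]
By \eqref{eq:minmax}, $\hat f$ is a face of $\omega$. It contains $f$.

\begin{theorem}\label{th:exposed}
The smallest exposed face of $\Omega$ containing $F_{f,\Theta}$ is $F_{\hat f,\Theta}$. In particular, $F_{f,\Theta}$ is exposed if and only if $f=\hat f$.
\end{theorem}

\begin{proof}
Let $\nu\in\Omega^*$ vanish on $F_{f,\Theta}$, and put $\nu_j(y)=\nu(y_j)$. Then $\nu_2=0$ by \eqref{eq:algebra}, so $\nu_0\in\Omega^*$ by Lemma~\ref{lem:grading}(ii). The form $\nu_0$ vanishes on $f$ and on $c_\Theta\in\fr g[-2]\oplus\fr g[2]$, and hence on $\tilde f$. Since $\hat f\subset\fr g[0]$, $\nu$ vanishes on $\hat f$, and so on $F_{\hat f,\Theta}$.

It remains to expose this face. Let $\lambda\in\omega^*$ expose $\tilde f$, and let $\nu'$ be an interior point of $\Omega^*$. The form $y\mapsto\nu'(y_{-2})+\lambda(p(y))$ exposes the face
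\[
E=\{y\in\Omega\mid y_{-2}=0,\ p(y)\in\tilde f\}\ .
\]
This contains $\hat f$, and also $n_\Theta$, since $p(n_\Theta)=\frac12c_\Theta$. Conversely, let $y\in E$. As $p\circ\tau=p$, we have $p(y)=p(y_0)+p(y_2)$, so $p(y_0)\in\tilde f$. For $\gamma\in\Theta$, the form $\gamma\circ p$ is a multiple of $B_{\fr g}(\gamma^\vee,\cdot)$. It vanishes at $y_0$, because $y_0$ commutes with $\fr s_\gamma=[\fr s_\gamma,\fr s_\gamma]$ by Lemma~\ref{lem:grading}(iii). Thus $p(y_0)\in\hat f$, and $E=F_{\hat f,\Theta}$ by \eqref{eq:face}. The last claim follows since $F_{f,\Theta}\cap\fr t\cap\fr g[0]=f$.
\end{proof}

\paragraph{The maximal cone}
Let $\fr g$ be Hermitian simple and $\Omega=\Omega^+_{\fr g}$. Then $\omega$ is defined by the inequalities $\alpha\ge0$, $\alpha\in\Delta_n^+$ \cite{Pa}. Extend $\Delta_n^+$ to a positive system, and let $\beta$ be its non-compact simple root. Let $\mathcal J$ consist of $\varnothing$ and the connected subdiagrams of the Dynkin diagram which contain $\beta$. For $J\in\mathcal J$, let $\fr s_J$ be the corresponding subalgebra and $r_J$ its real rank. We count $\fr s_\varnothing=0$ as being of tube type.

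\begin{corollary}\label{cor:max}
The conjugacy classes of faces of $\Omega^+_{\fr g}$ correspond bijectively to the pairs $(J,k)$ with $J\in\mathcal J$ and $0\le k\le r_J$. The faces of class $(J,k)$ fail to be exposed exactly when $k=r_J$ and $\fr s_J$ is not of tube type. All faces of $\Omega^+_{\fr g}$ are exposed if and only if $\fr g\cong\fr{sp}(2r,\R)$.
\end{corollary}

\begin{proof}
A face $f$ of $\omega$ is determined by the non-compact roots vanishing on it, hence by $\fr s(f)$. Every point of $\omega$ is $W_c$-conjugate into the closed positive chamber, and this chamber lies in $\omega$. So, up to $W_c$, the algebras $\fr s(f)$ are exactly the $\fr s_J$. The sum of the positive non-compact roots of $\fr s_J$ has support $J$. It is orthogonal to the compact roots in $J$, and pairs non-positively with the simple roots outside $J$. Hence it is antidominant for $W_c$, and different $J$ are not conjugate. Theorem~\ref{th:class} gives the first claim.

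Let $\fr s(f)=\fr s_J\neq0$ and $|\Theta|=k$. Let $P$ be the set of positive non-compact roots of $\fr s_J$, and $P_0=\{\alpha\in P\mid\alpha(c_\Theta)=0\}$. Since $\omega$ is polyhedral, $\hat f$ is the zero set of $P_0\cup\Theta$ in $\omega$, whereas $f$ is the zero set of $P$. Extend $\Theta$ to a maximal orthogonal set $\Theta_1\subset P$. It lies in $P_0\cup\Theta$, so it vanishes on $\hat f$. By (H2), so does every $\alpha\in P$ restricting to some $\frac12(\gamma+\gamma')$. This gives $\hat f=f$ in the tube case.

If $k<r_J$, choose $\gamma\in\Theta_1\setminus\Theta$. The roots in $P$ restricting to $\frac12\gamma$ lie in $P_0$, so they are roots of $\fr s(\hat f)\subset\fr s_J$. Both algebras are simple, and the count in (H2) shows that they are equal. Again $\hat f=f$.

Now let $k=r_J$ and let $\fr s_J$ not be of tube type. Then $P_0=\varnothing$. Let $z\in\fr t$ satisfy $\alpha(z)=1$ on $P$. By (H2), the values of $P$ at $2z-c_\Theta$ are $0$ and $1$, and both occur. So for $x\in f^\circ$ and small $\varepsilon>0$, the point $x+\varepsilon(2z-c_\Theta)$ lies in $\hat f\setminus f$.

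For $\fr{sp}(2r,\R)$, all $\fr s_J$ are of tube type. In every other case, $\beta$ is joined to a neighbour by a single bond, and $\fr{su}(2,1)$ occurs among the $\fr s_J$.
\end{proof}

\begin{remark}\label{rem:compare}
For the minimal cone, the face $F^-_{e,c}$ of \cite{Al} corresponds to $f=\omega_0^-(e)$ and $n_\Theta=X_c^+$, in the notation used there. Our results differ from the arXiv version of \cite{Al} on the following points, none of which enters our proofs.

The maximal cone of $\fr{su}(2,1)$ has five classes of faces: $0$, elliptic rays, nilpotent rays, four-dimensional faces, and the cone itself. The nilpotent rays are not exposed. By \eqref{eq:algebra}, the four-dimensional faces span oscillator algebras. So nilpotent faces of the maximal cone need not be exposed, and solvable face algebras need not be Abelian.

Also, the list in \cite{Al} is complete up to $G$-conjugacy, but not up to $K$-conjugacy. In $\fr{sp}(4,\R)$, the cone is that of the semi-definite forms on $\R^4$. Its faces correspond to subspaces, and the symplectic planes form a non-compact $G$-orbit. Finally, the strata below are not $K$-orbit types: the open one contains both $K$-fixed points and others.
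\end{remark}

\section{The stratification of cones and Ol'shanski\u\i{} semigroups}

\subsection{The strata as fibre bundles}

By Proposition~\ref{prop:elements} and Theorem~\ref{th:class}, $\Omega$ is the disjoint union of the \emph{strata}
\[
S_{f,\Theta}=G\cdot F_{f,\Theta}^\circ=G\cdot(f^\circ+n_\Theta)\ ,
\]
taken over the $W_c$-orbits of face data. Their number is finite exactly if $\omega$ is polyhedral.

\begin{theorem}\label{th:strata}
The normaliser of $F=F_{f,\Theta}$ in $K$ is
\[
K_F=\{k\in K\mid kh_\Theta=h_\Theta,\ k\fr l_f=\fr l_f\}\ .
\]
The stratum $S_{f,\Theta}$ is an embedded submanifold of $\fr g$. It is $K$-equivariantly diffeomorphic to $K\times_{K_F}C$, where $C$ is an invariant open convex cone in a representation of $K_F$. In particular, it is $K$-equivariantly homotopy equivalent to $K/K_F$.
\end{theorem}

The proof uses a slice argument, which will be needed again for the closures.

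\begin{lemma}\label{lem:slice}
Let $y^k\in\Omega\cap\fr l$ converge to a normal form $y=x+n_\Theta$, and put $\fr m=\fr z_{\fr l}(x)$. For large $k$, there are $g^k\in L$, $m^k\in\Inn\fr m$ and normal forms $x^k+n_{\Theta^k}\in\fr m$ with
\[
g^ky^k=m^k(x^k+n_{\Theta^k})\ ,\qquad g^k\to1\ ,\qquad x^k\to x\ .
\]
\end{lemma}

\begin{proof}
We have $\fr l=\fr m\oplus[x,\fr l]$, and $\ad y$ is invertible on $[x,\fr l]$. So the action $L\times\fr m\to\fr l$ is a submersion at $(1,y)$, and there are $g^k\to1$ with $g^ky^k\in\fr m$. Apply Proposition~\ref{prop:normal} to $\fr m$, using Lemma~\ref{lem:central}(ii). The elements $x^k$ and $g^ky^k$ have the same component in $\fr z(\fr m)$, and it tends to $x$. They also have the same eigenvalues on $\fr m_\C$, and these tend to $0$. Hence $x^k\to x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:strata}]
Put $S=S_{f,\Theta}$, $n=n_\Theta$ and $E=F\cap\fr l$. Since $E$ generates $F$, both have the same normaliser $N$ in $L$. The action gives an injective map $\Phi:L\times_NE^\circ\to\fr l$ with image $S\cap\fr l$. We show that it is an embedding. It suffices to work at $y=x+n$, $x\in f^\circ$. Let $\fr m=\fr m_c\oplus\fr s(f)$ be as in Lemma~\ref{lem:central}. The group $\Inn\fr m$ fixes $x$, so it preserves $F_f$.

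\emph{The map $\Phi$ is an immersion.} Let $\xi\in\fr l$ and $[\xi,y]\in\spn E$. We must show that $\xi$ normalises $\spn E$. Write $\xi=\xi'+\xi''\in\fr m\oplus[x,\fr l]$. The space $\spn E$ is invariant under $\ad x$ and $\ad y$, and $\ad y$ is invertible on $[x,\fr l]$. Hence $\xi''\in\spn E$ and $[\xi',n]\in\spn E\cap\fr s(f)$.

Now $\fr l_f\cap\fr s(f)$ is an ideal of $\fr s(f)$. It contains no coroot, because the roots of $\fr s(f)$ vanish on $\spn f$. So it is zero, and \eqref{eq:algebra} gives $[\xi',n]\in\fr g[2]$. Therefore $\xi'\in(\fr m\cap\fr g[0])+\fr z_{\fr m}(n)$. The first summand normalises $\spn E$ by \eqref{eq:face}, and the second does so because it centralises $y$.

\emph{The inverse of $\Phi$ is continuous.} Let $y^k\to y$ in $S\cap\fr l$, and apply Lemma~\ref{lem:slice}. Then $\rk\Theta^k=\rk\Theta$, and $x^k\in w^kf^\circ$ with $w^k\in W_c$. For large $k$ we have $x\in w^kf$, so $w^kf=f$. Thus $m^kx^k\in F_f^\circ\cap\fr m_c$, and $m^kn_{\Theta^k}$ tends to $n$ within the $\Inn\fr s(f)$-orbit of $n$. This orbit is locally closed, so $m^kn_{\Theta^k}=s^kn$ with $s^k\to1$ in $\Inn\fr s(f)$. Then $(s^k)^{-1}g^ky^k=m^kx^k+n\in E^\circ$, as required.

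\emph{The space $L/N$.} By \eqref{eq:algebra}, the centre of $\spn E$ lies between $\fr g[2]$ and $\spn f\oplus\fr g[2]$. So $\fr g[2]$ is the set of nilpotent parts of its elements, and $N$ preserves $\fr g[2]$. The normaliser of $\fr g[2]$ in $\fr l$ is $\fr l[0]\oplus\fr u$, where $\fr u=\fr l[1]\oplus\fr l[2]$. Hence $N$ lies in the parabolic subgroup $Q=L_0\ltimes e^{\ad\fr u}$, where $L_0=Z_L(h_\Theta)$. By \eqref{eq:face},
\[
N=N_0\ltimes e^{\ad\fr u}\ ,\qquad N_0=\{g\in L_0\mid g\fr l_f=\fr l_f\}\ .
\]
As $K\cap Q=K\cap L_0$, this gives the formula for $K_F$.

The group $N_0$ is $\vartheta$-stable and defined in $L$ by polynomial equations. So $N_0=K_Fe^{\ad\fr p_0}$ for a Lie triple system $\fr p_0\subset\fr p\cap\fr l[0]$. Let $\fr r$ be its orthogonal complement in $\fr p\cap\fr l[0]$. By Mostow's decomposition \cite{Ms}, the product map $(K\cap L_0)\times e^{\ad\fr r}\times e^{\ad\fr p_0}\to L_0$ is a diffeomorphism. Since $L=KQ$, we get $L/N\cong K\times_{K_F}\fr r$. So $(k,\xi,b)\mapsto ke^{\ad\xi}b$ induces a diffeomorphism $K\times_{K_F}(\fr r\times E^\circ)\to S\cap\fr l$.

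\emph{The contribution of $V$.} For $b\in\fr l$, define $A_b\in\End V$ by $A_bv=[v,b]$. For $b\in\Omega\cap\fr l$, \eqref{eq:square} shows that $[v,[v,b]]\in\Omega$, and that it vanishes only if $A_bv=0$. So the condition $A_bv=0$ defines a face of $\Omega\cap\fr l$. Hence $\ker A_b$ is constant on $E^\circ$, and so is its $\sigma$-orthogonal space $V_F=A_bV$. Therefore
\[
\mathcal V=\{b+u\mid b\in S\cap\fr l,\ u\in A_bV\}\cong K\times_{K_F}(\fr r\times E^\circ\times V_F)
\]
is a submanifold of $\fr g$. By Lemma~\ref{lem:square}(i), $b+[v,b]\mapsto e^{\ad v}b$ is a $K$-equivariant bijection $\mathcal V\to S$.

Any endomorphism of $V$ of rank $\dim V_F$ has a neighbourhood $\mathcal O$ with a smooth map $R:\mathcal O\to\End V$ such that $AR(A)A=A$ for all $A\in\mathcal O$ of that rank. (Invert a maximal non-singular minor.) On the open set $\{b+u\in\fr g\mid A_b\in\mathcal O\}$, our bijection is the restriction of
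\[
b+u\mapsto b+u+\tfrac12[R(A_b)u,u]\ .
\]
This is a diffeomorphism of that open set, since adding a central element changes neither $A_b$ nor $u$. So $S$ is a submanifold diffeomorphic to $\mathcal V$. Finally, $C=\fr r\times E^\circ\times V_F$ contracts linearly to a $K_F$-fixed point.
\end{proof}

\subsection{The closures of the strata}

Let $e_\gamma\in\fr l_\C^\gamma$ be non-zero, and $e_\Theta=\sum_{\gamma\in\Theta}e_\gamma$. Every element of $\fr p^+$ is $K_\C$-conjugate to some $e_\Theta$. Its \emph{rank} $\rk\Theta$ is well defined, determines the orbit, and is lower semi-continuous \cite{RRS,Lo}. For a face datum $(f,\Theta)$ and a face $f'\subset f$, let $\rho(f',f,\Theta)\in\N^d$ be the rank of a generic element of
\begin{equation}\label{eq:generic}
\bigoplus\bigl\{\fr l_\C^\alpha\bigm|\alpha\in\Delta_n^+,\ \alpha|_{f'}=0,\text{ and }\alpha\in\Theta\text{ or }\alpha|_f\ne0\bigr\}\ .
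\end{equation}

\begin{theorem}\label{th:closure}
Let $\fr g$ be reductive. The closure of $S_{f,\Theta}$ is the union of the strata $S_{f',\Theta'}$ with $f'\subset f$ and $\rk\Theta'\le\rho(f',f,\Theta)$.
\end{theorem}

We first express the rank condition by a polynomial. For a face datum $(f',\Theta')$, grade $\fr g$ by $h_{\Theta'}$, and let $\delta(y)$ be the Jordan determinant of $y_2$ (so $\delta=1$ if $\Theta'=\varnothing$). By Lemma~\ref{lem:grading}(iii), $\fr g[2]\subset\fr s(f')$.

\begin{lemma}\label{lem:rank}
Let $f'\subset f$, $x\in f^\circ$ and $M=\Inn\fr s(f')$. Then $\delta$ is non-zero somewhere on $M(x+n_\Theta)$ if and only if $\rk\Theta'\le\rho(f',f,\Theta)$.
\end{lemma}

\begin{proof}
In this proof, $K_\C$ and $\fr p^\pm$ refer to $\fr s(f')$. By Lemma~\ref{lem:central}(ii), this does not affect ranks. As $\delta$ is a polynomial, we may replace $M$ by $M_\C$. For each $\gamma$, an inner automorphism of $\fr s_{\gamma,\C}$ (a Cayley transform) maps $(h_\gamma,n_\gamma)$ to $(-i\gamma^\vee,e_\gamma)$, and it fixes $\ker\gamma$. Using these for $\gamma\in\Theta$, we may replace $x+n_\Theta$ by $x+e_\Theta$. Using them for $\gamma\in\Theta'$, we may replace $\delta$ by the determinant $\delta'$ of the component in the complex Jordan algebra
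\[
Z=\bigoplus\nolimits_{\alpha(c_{\Theta'})=2}\fr l_\C^\alpha\ ,
\]
whose unit is $e_{\Theta'}$. By (H2), $Z\subset\fr p^+$.

The set $e^{\ad\fr p^-}K_\C e^{\ad\fr p^+}$ is dense in $M_\C$, and $e^{\ad\fr p^-}$ does not change $\fr p^+$-components. So the question is whether $\delta'$ is non-zero somewhere on $K_\C(e_\Theta+[\fr p^+,x])$. The translates of $e_\Theta+[\fr p^+,x]$ under the complex torus are dense in the space \eqref{eq:generic}. Thus it suffices to show, for $u\in\fr p^+$, that $\delta'\not\equiv0$ on $K_\C u$ if and only if $\rk u\ge\rk\Theta'$.

If the inequality holds, $u$ is conjugate to $e_{\Theta''}$ with $\Theta''\supset\Theta'$, and $\delta'(e_{\Theta''})=1$. Conversely, the $Z$-component of $u$ is $\lim_{t\to\infty}e^{-2t}e^{-it\ad c_{\Theta'}}u$, so its rank is at most $\rk u$. If it is invertible, it is conjugate to $e_{\Theta'}$ under the connected structure group of $Z$, which is induced by $K_\C$. It then has rank $\rk\Theta'$.
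\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:closure}]
Let $(f',\Theta')$ be as stated, $x'\in f'^\circ$, $x\in f^\circ$ and $y=x+n_\Theta$. By Lemma~\ref{lem:rank}, $(my)_2$ is invertible for some $m\in M$. We have $x'+e^{-2t}y\in F_{f,\Theta}^\circ$, and
\[
\lim_{t\to\infty}e^{t\ad h_{\Theta'}}m(x'+e^{-2t}y)=x'+(my)_2\ .
\]
By Lemma~\ref{lem:grading}, the limit is conjugate to $x'+n_{\Theta'}$. So $S_{f',\Theta'}$ lies in the closure.

Conversely, let $y^k\in S_{f,\Theta}$ tend to a normal form $x'+n_{\Theta'}$ with $x'\in f'^\circ$, and apply Lemma~\ref{lem:slice}. After passing to a subsequence and replacing $(f,\Theta)$ by a $W_c$-conjugate, we have $x^k\in f^\circ$ and $\Theta^k=\Theta$. Then $x'\in f$, so $f'\subset f$. Moreover, $\delta(m^k(x^k+n_\Theta))\to1$. Since $\Inn\fr m_c$ does not change the component in $\fr s(f')$, Lemma~\ref{lem:rank} gives the rank condition.
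\end{proof}

\begin{remark}
Reductivity cannot be dropped. Let $\fr o$ be the Poisson algebra spanned by $1,q_1,q_2,|q|^2$ on the symplectic plane. In $\fr o\oplus\R$, consider the cone $\Omega=\{(P,t)\mid P\ge|t|\text{ on }\R^2\}$. The elements $(s|q-a|^2,0)$, with $s>0$ and $a\in\R^2$, form a stratum. Its closure meets the stratum $\{(s,t)\mid s>|t|\}$ of constants only in the ray $t=0$.
\end{remark}

\subsection{The boundary components of the Ol'shanski\u\i{} semigroup}

Let $H_\C$ be a connected complex Lie group with Lie algebra $\fr g_\C$ which is simply connected or semi-simple. Let $H$ be the analytic subgroup for $\fr g$. Then $\Gamma=H\exp i\Omega$ is a closed subsemigroup, and the polar map $(h,y)\mapsto h\exp iy$ is a homeomorphism $H\times\Omega\to\Gamma$ \cite{Ol}, \cite[\S XI.1]{Ne}. As a map on $H\times\fr g$, it is a local analytic diffeomorphism at each point of $H\times\Omega$. Indeed, the imaginary part of its differential in the direction of $\fr g$ is $\sin(\ad y)/\ad y$, and $\ad y$ has imaginary spectrum.

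For a face $F$, let $H_F\subset H_{F,\C}$ be the analytic subgroups for $\fr g_F$ and $\fr g_{F,\C}$. By the same computation, $\Gamma_F^\circ=H_F\exp iF^\circ$ is a connected open subset of $H_{F,\C}$.

Let $\DD$ be the unit disc. Two points lie in the same \emph{holomorphic arc component} of $\Gamma$ if they are joined by a finite chain of holomorphic discs $\DD\to H_\C$ with images in $\Gamma$.

\begin{theorem}\label{th:arcs}
The holomorphic arc components of $\Gamma$ are exactly the sets $h\Gamma_F^\circ$, where $h\in H$ and $F$ is a face of $\Omega$.
\end{theorem}

This rests on the following maximum principle, in which $H_\C$ may be any connected complex group with Lie algebra $\fr g_\C$. The function $\psi$ in its proof is a local substitute for $-\log\|\pi(\phi)v\|$, with $v$ a highest weight vector of a representation $\pi$. For the link between convexity and plurisubharmonicity on the interior of $\Gamma$, see \cite{Ne98}.

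\begin{lemma}\label{lem:max}
Let $h:\DD\to H$ and $y:\DD\to\Omega$ be real analytic, and let $\phi=h\exp iy$ be holomorphic. If $y(z_0)\in\partial\Omega$ for some $z_0$, then $y(\DD)$ lies in a proper face of $\Omega$.
\end{lemma}

\begin{proof}
After conjugation, $y(z_0)=x+n_\Theta$ is a normal form.

\emph{Case $\Theta=\varnothing$.} Then $x\in\partial\omega$, so $\lambda(x)=0$ for some $\lambda\in\omega^*\setminus0$. We also write $\lambda$ for the complex linear extension of $\lambda\circ p\in\Omega^*$. Choose $x_*\in\omega^\circ$ at which no non-zero weight of $\fr g_\C$ vanishes, and such that $\lambda(x_*)\le\lambda(wx_*)$ for all $w\in W_c$. Let $\fr b$ be the sum of $\fr t_\C$ and the weight spaces with $\alpha(x_*)<0$. It is a subalgebra with $\lambda([\fr b,\fr b])=0$, and $\fr g_\C=[\fr t,\fr g]\oplus\fr b$ over $\R$. We claim that
\begin{equation}\label{eq:positive}
\lambda(i[a,\bar a])\ge0\qquad\text{whenever }\bar a\in\fr b\ ,
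\end{equation}
where the bar is conjugation with respect to $\fr g$.

Mixed terms are killed by $p$. So we may assume that $a$ lies in $V_\C$ or in $\fr l_\C$, and has a weight $\alpha$ with $\alpha(x_*)>0$. For $v=a+\bar a$, we have $[v,[v,x_*]]=2\alpha(x_*)\,i[a,\bar a]$. If $a\in V_\C$, this lies in $\Omega$ by \eqref{eq:square}. If $a$ is a non-compact root vector, $i[a,\bar a]$ is a positive multiple of $\alpha^\vee\in\omega$. If $a$ is a compact root vector, it is a negative multiple of $\alpha^\vee$, and $\lambda(\alpha^\vee)\le0$ because $\lambda(x_*)\le\lambda(s_\alpha x_*)$. This proves \eqref{eq:positive}.

For $z$ near $z_0$ and $t\in[0,1]$, the element $\exp(ity(z))\exp(-itx)$ is close to $1$. So
\[
\exp(ity(z))=g\,b\ ,\qquad g=\exp\xi(t,z)\ ,\quad b=\exp\beta(t,z)\exp(itx)\ ,
\]
with smooth $\xi(t,z)\in[\fr t,\fr g]$ and $\beta(t,z)\in\fr b$ which vanish for $t=0$ and for $z=z_0$. Since $\lambda$ kills $[\fr b,\fr b]$ and $x$, we have $\lambda(db\,b^{-1})=d\lambda(\beta)$. Differentiation in $t$ gives $i\Ad(g^{-1})y=g^{-1}\dot g+\dot bb^{-1}$. Hence
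\[
\psi(z):=\im\lambda(\beta(1,z))=\int_0^1\lambda\bigl(\Ad(g(t,z)^{-1})y(z)\bigr)\,dt\ .
\]
The integrand is non-negative. So $\psi\ge0$, and $\psi(z)=0$ implies $\lambda(y(z))=0$. Also $\psi(z_0)=0$.

Now set $t=1$, and write $\phi=kb$ with $k=hg\in H$. Put $a=k^{-1}\partial k$, so that $\bar a=k^{-1}\bar\partial k$. As $\phi$ is holomorphic, $\bar a=-\bar\partial b\,b^{-1}\in\fr b$, and $\bar\partial\lambda(\beta)=-\lambda(\bar a)$. The Maurer--Cartan equation $\partial\bar a-\bar\partial a+[a,\bar a]=0$ and \eqref{eq:positive} give
\[
\partial\bar\partial\psi=-\im\lambda(\partial\bar a)=-\tfrac12\lambda(i[a,\bar a])\le0\ .
\]
Thus $\psi$ is superharmonic and attains its minimum, so it vanishes near $z_0$. By analyticity, $\lambda\circ y=0$ on $\DD$. So $y(\DD)$ lies in the proper face $\Omega\cap\ker\lambda$.

\emph{Case $\Theta\ne\varnothing$.} Let $\fr s=\fr s_j$ have a root in $\Theta$, and regard it as a quotient of $\fr g$. Let $\eta$ and $\varphi$ be the images of $y$ and $\phi$ in $\fr s$ and in the adjoint group of $\fr s_\C$. By \eqref{eq:minmax}, $\eta$ takes values in $\Omega^+_{\fr s}$.

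Let $D$ be the bounded symmetric domain of $\fr s$, embedded in its compact dual. For one of the two invariant complex structures, $\exp(i\Omega^+_{\fr s})$ maps $\overline D$ into itself \cite{Ol}. The holomorphic arc components of $\overline D$ are $D$ and its boundary components. The Lie algebra of the normaliser of a boundary component is conjugate to $\fr s[0]\oplus\fr s[1]\oplus\fr s[2]$, for a non-empty orthogonal set of roots of $\fr s$ \cite{WK,Lo}.

By Brouwer's theorem, the flow of $\eta(z_0)$ has a fixed point $o$ in the compact convex set $\overline D$. Since $\eta(z_0)$ is not semi-simple, $o\notin D$. Let $\mathcal B$ be the boundary component of $o$. Write $s^*=\bar s^{-1}$. The holomorphic map
\[
\DD^2\to\overline D\ ,\qquad(w,z)\mapsto\varphi(\bar w)^*\varphi(z)\,o
\]
takes the value $o$ at $(\bar z_0,z_0)$, so its image lies in $\mathcal B$. Taking $w=\bar z$ gives $\exp(2i\eta(z))\,o\in\mathcal B$.

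Fix $z$. The map $\zeta\mapsto\exp(\zeta\eta(z))\,o$ sends the upper half-plane into $\overline D$ and $2i$ into $\mathcal B$. So its image lies in $\mathcal B$, too. Hence, for real $t$, the automorphism $\exp(t\eta(z))$ of $D$ maps a point of $\mathcal B$ into $\mathcal B$, and therefore normalises $\mathcal B$. After a conjugation independent of $z$, we get $\eta(z)_{-2}=0$ for all $z$, in the grading of a non-empty orthogonal set of roots of $\fr s$. By Lemma~\ref{lem:grading}(i), $\fr g[-2]\subset\fr s$. So $y(z)_{-2}=0$, and this equation defines a proper face.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:arcs}]
The sets $h\Gamma_F^\circ$ are connected complex manifolds and partition $\Gamma$. We must show that a holomorphic disc $\phi=h\exp iy$ in $\Gamma$ lies in one of them. By the properties of the polar map, $h$ and $y$ are real analytic. Let $F$ be the smallest face containing $y(\DD)$. The Cauchy--Riemann equation gives
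\[
h^{-1}\bar\partial h=-\bar\partial(\exp iy)\exp(-iy)\in\fr g_{F,\C}\ .
\]
So $h^{-1}dh$ takes values in $\fr g_F$. After a left translation, $h$ takes values in $H_F$. Now apply Lemma~\ref{lem:max} to the regular invariant cone $F\subset\fr g_F$ and the group $H_{F,\C}$. By the minimality of $F$, it gives $y(\DD)\subset F^\circ$.
\end{proof}

\begin{corollary}
The $H\times H$-orbits of holomorphic arc components of $\Gamma$ correspond bijectively to the $W_c$-orbits of face data. The components of class $(f,\Theta)$ sweep out the submanifold
\[
\Gamma_{f,\Theta}=H\exp iS_{f,\Theta}\cong H\times(K\times_{K_F}C)
\]
of $H_\C$, which is homotopy equivalent to $H\times K/K_F$. If $\fr g$ is reductive, its closure is the union of the $\Gamma_{f',\Theta'}$ with $f'\subset f$ and $\rk\Theta'\le\rho(f',f,\Theta)$.
\end{corollary}

\begin{proof}
We have $h\Gamma_F^\circ h^{-1}=\Gamma^\circ_{\Ad(h)F}$. Combine Theorems~\ref{th:class}, \ref{th:strata}, \ref{th:closure} and \ref{th:arcs} with the polar decomposition.
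\end{proof}

\end{document}
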